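\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\setlist[enumerate]{leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\card}[1]{\lvert #1\rvert}

\title{Macaulay-type inequalities for the Kazhdan--Lusztig--Stanley\\ polynomials of polytopes and matroids}
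\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the toric $g$-vector of every convex polytope satisfies $(k+1)g_{k+1}\le(g_1+k)g_k$ for all $k$. These inequalities determine the convex hull of the toric $g$-vectors of all $d$-polytopes with $n$ vertices: it is the same simplex as for simplicial polytopes. In particular, for fixed $d$ and $n$, every linear inequality predicted by the $M$-sequence conjecture of Stanley and Kalai is true, and the full conjecture holds for polytopes with at most $d+3$ vertices. We also prove the first of these inequalities for the Kazhdan--Lusztig polynomial of an arbitrary matroid. Together with the counterexamples of Cheng and Liu, this shows that the log-concavity inequality $c_j^2\ge c_{j-1}c_{j+1}$ holds for all matroids if and only if $j=1$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

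For a convex polytope $P$ of dimension $d$, let $g(P,t)=\sum_k g_k(P)t^k$ be the toric $g$-polynomial of Stanley~\cite{Stanley87}. We regard the empty polytope as having dimension $-1$. The following conditions determine these polynomials:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g(\varnothing,t)=1$;
\item $\deg g(P,t)\le d/2$ if $d\ge0$;
\item summing over all faces of $P$, including $\varnothing$ and $P$, one has
\[
  t^{d+1}g(P,t^{-1})=\sum_{F\le P}g(F,t)\,(t-1)^{d-\dim F}.
\]
\end{enumerate}
If $P$ has $n$ vertices, then $g_0(P)=1$ and $g_1(P)=n-d-1$. Toric $g$-polynomials form one of the three principal families of Kazhdan--Lusztig--Stanley polynomials; see \cite{BP}. The other two are the Kazhdan--Lusztig polynomials of Coxeter groups and the Kazhdan--Lusztig polynomials $P_M(t)=\sum_k c_k(M)t^k$ of matroids~\cite{EPW}. All three have nonnegative coefficients~\cite{Karu,EW,BHMPW}, and the next question is what else the coefficients must satisfy.

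For Coxeter groups, Polo showed that there is no further condition besides the constant term being $1$~\cite{Polo}. For matroids, the expected answers were log-concavity~\cite[Conjecture~2.5]{EPW} and real-rootedness~\cite[Conjecture~3.2]{GPY}. Cheng and Liu recently refuted both by deleting points from projective geometries~\cite{ChengLiu}. Their polynomials count the subspaces contained in a set of points, so they still obey growth conditions of the kind found by Macaulay. This suggests replacing log-concavity by such conditions.

For polytopes, that is a long-standing conjecture. An \emph{$M$-sequence} is the Hilbert function of a commutative graded algebra generated in degree one over a field. By the $g$-theorem~\cite{BilleraLee,Stanley80}, the vectors $(g_0,\dots,g_{\lfloor d/2\rfloor})$ of simplicial $d$-polytopes are exactly the $M$-sequences of that length. Stanley and Kalai conjectured that the toric $g$-vector of every polytope is an $M$-sequence~\cite{Stanley87,Kalai}. The proof for simplicial polytopes does not extend, because intersection cohomology has no natural ring structure. The surveys \cite{Braden,BP} record two general results in this direction. One is Bayer's upper bound $g_k\le\binom{g_1+k-1}{k}$~\cite{Bayer}. The other is Kalai's theorem that $g_k=0$ implies $g_{k+1}=0$~\cite[Theorem~1.4]{Braden}.

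Our main result is a sharp inequality that contains both.

\begin{theorem}\label{thm:main}
For every nonempty convex polytope $P$ and every $k\ge0$,
\begin{equation}\label{eq:main}
  (k+1)\,g_{k+1}(P)\le\bigl(g_1(P)+k\bigr)\,g_k(P).
\end{equation}
\end{theorem}

When $g_1>0$, this says that the ratio of $g_k$ to Bayer's bound weakly decreases with $k$. Together with nonnegativity, it gives all linear inequalities on toric $g$-vectors once the dimension and the number of vertices are fixed.

\begin{corollary}\label{cor:hull}
Let $d\ge2$ and $m\ge1$. The following three sets have the same convex hull:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the toric $g$-vectors of all $d$-polytopes with $d+1+m$ vertices;
\item the $g$-vectors of the simplicial $d$-polytopes with $d+1+m$ vertices;
\item the $M$-sequences $(g_0,\dots,g_{\lfloor d/2\rfloor})$ with $g_1=m$.
\end{enumerate}
It is the simplex whose vertices are the coefficient vectors of
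\[
  B_j(t)=\sum_{k=0}^{j}\binom{m+k-1}{k}t^k,
  \qquad 1\le j\le\lfloor d/2\rfloor.
\]
\end{corollary}

Thus no linear inequality can separate a toric $g$-vector from the $M$-sequences with the same length and the same $g_1$. For polytopes with few vertices, integrality gives the conjecture itself.

\begin{corollary}\label{cor:few}
The toric $g$-vector of a $d$-polytope with at most $d+3$ vertices is an $M$-sequence.
\end{corollary}

The proof of Theorem~\ref{thm:main} follows the pattern of McMullen's proof of the upper bound theorem~\cite{McMullen}: a sum over the vertices is evaluated in one way and bounded in another. The evaluation is an identity of Kalai, who combined it with the inequality $g(P)\ge g(F)\,g(P/F)$ to rule out internal zeros. We combine it instead with the nonnegativity of the relative $g$-polynomials of Braden and MacPherson~\cite{BM}. The point is that a single copy of $g(P)$ bounds the contributions of all faces through a given vertex at once.

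The matroid analogue of this relative nonnegativity is false (Remark~\ref{rem:failure}). By a different and elementary argument, we prove the case $k=1$ of \eqref{eq:main} for all matroids.

\begin{theorem}\label{thm:matroid}
For every loopless matroid $M$,
\[
  2\,c_2(M)\le\bigl(c_1(M)+1\bigr)\,c_1(M).
\]
\end{theorem}

The bound is asymptotically sharp, since the direct sum of $m$ copies of the graphic matroid of $K_4$ has Kazhdan--Lusztig polynomial $(1+t)^m$. It also decides which of the log-concavity inequalities survive.

\begin{corollary}\label{cor:logconcave}
Let $j\ge1$. The inequality $c_j(M)^2\ge c_{j-1}(M)\,c_{j+1}(M)$ holds for every loopless matroid $M$ if and only if $j=1$.
\end{corollary}

These results fall short of a full characterization in both settings. For example, the vector $(1,3,1,2)$ passes the tests of Bayer and Kalai and is excluded by Theorem~\ref{thm:main}, but $(1,4,1,2)$ satisfies \eqref{eq:main} and is not an $M$-sequence. We do not prove the nonlinear part of the conjecture of Stanley and Kalai. For general matroids, we do not prove the analogue of \eqref{eq:main} when $k\ge2$.

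Section~\ref{sec:polytopes} contains the proofs of Theorem~\ref{thm:main} and Corollaries~\ref{cor:hull} and~\ref{cor:few}. Section~\ref{sec:matroids}, which is independent of it, treats Theorem~\ref{thm:matroid} and Corollary~\ref{cor:logconcave}.

\section{Polytopes}\label{sec:polytopes}

Fix a polytope $P$ of dimension $d\ge0$ with $n$ vertices. For faces $F\le G$, the interval $[F,G]$ is the face lattice of a polytope $G/F$ of dimension $\dim G-\dim F-1$. We abbreviate $g(Q,t)$ to $g(Q)$, and inequalities between polynomials are coefficientwise.

\subsection{Two expansions over the faces}

For a nonempty polytope $F$, put
\[
  a(F)=
  \begin{cases}
    (i+1)\,g_i(F)\,t^i & \text{if $\dim F=2i$},\\
    0 & \text{if $\dim F$ is odd}.
  \end{cases}
\]
The first expansion is due to Kalai; see the appendix of \cite{Braden}. We include a short proof.

\begin{proposition}\label{prop:kalai}
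One has
\begin{equation}\label{eq:kalai}
  (1-t)\frac{d}{dt}g(P)+(d+1)\,g(P)
  =\sum_{\varnothing<F\le P}a(F)\,g(P/F).
\end{equation}
\end{proposition}

\begin{proof}
We work in the incidence algebra of the face lattice over $\mathbb Z[t,t^{-1}]$, with product $(ff')_{FG}=\sum_{F\le E\le G}f_{FE}f'_{EG}$. Put $e_{FG}=\dim G-\dim F$, and define
\[
  \overline f_{FG}(t)=t^{e_{FG}}f_{FG}(t^{-1}),
  \qquad
  (\Delta f)_{FG}=(1-t)\frac{d}{dt}f_{FG}+e_{FG}\,f_{FG}.
\]
Since $e_{FG}=e_{FE}+e_{EG}$, the map $f\mapsto\overline f$ is a ring automorphism and $\Delta$ is a derivation. On an interval of length $e$, the operator $\Delta$ sends $t^j$ to $jt^{j-1}+(e-j)t^j$. Comparing this with the image of $t^{e-j}$ shows that
\[
  \Delta\overline f=t^{-1}\,\overline{\Delta f}.
\]

Let $g_{FG}=g(G/F)$ and $\kappa_{FG}=(t-1)^{e_{FG}}$. Both elements are invertible. The defining recursion reads $\overline g=g\kappa$, and a direct computation gives $\Delta\kappa=0$. Hence $\alpha=(\Delta g)g^{-1}$ satisfies
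\[
  t^{-1}\overline\alpha
  =(\Delta\overline g)\,\overline g^{\,-1}
  =(\Delta g)\,\kappa\,\kappa^{-1}g^{-1}
  =\alpha.
\]
In other words,
\begin{equation}\label{eq:symmetry}
  \alpha_{FG}(t)=t^{e_{FG}-1}\alpha_{FG}(t^{-1}).
\end{equation}

We have $\alpha_{FF}=0$. For $F<G$, the equation $\Delta g=\alpha g$ gives
\[
  \alpha_{FG}=(\Delta g)_{FG}-\sum_{F<E<G}\alpha_{FE}\,g_{EG}.
\]
By induction on $e=e_{FG}$, the entry $\alpha_{FG}$ is a polynomial of degree at most $(e-1)/2$, and each term of the last sum has degree at most $(e-2)/2$. By \eqref{eq:symmetry}, $\alpha_{FG}$ therefore vanishes if $e$ is even and is a multiple of $t^i$ if $e=2i+1$. In the second case the multiple is the coefficient of $t^i$ in $(\Delta g)_{FG}$. This coefficient is $(e-i)\,g_i(G/F)=(i+1)\,g_i(G/F)$, because $g_{i+1}(G/F)=0$.

Thus $\alpha_{\varnothing F}=a(F)$ for every nonempty face $F$, and \eqref{eq:kalai} is the $(\varnothing,P)$ entry of $\Delta g=\alpha g$.
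\end{proof}

The second expansion depends on the choice of a vertex.

\begin{definition}[\cite{BM}]\label{def:relative}
Let $v$ be a vertex of $P$. The \emph{relative $g$-polynomials} $g(F;v)$, for the faces $F\ge v$, are defined recursively by
\begin{equation}\label{eq:relative}
  g(F)=\sum_{v\le E\le F}g(E;v)\,g(F/E).
\end{equation}
\end{definition}

The following known theorem is the only deep input to our argument.

\begin{theorem}[\cite{BM,BBFK,BresslerLunts,Karu}]\label{thm:BM}
For every polytope $F$ and every vertex $v$ of $F$, the polynomial $g(F;v)$ has nonnegative coefficients.
\end{theorem}

\begin{remark}
Braden and MacPherson proved Theorem~\ref{thm:BM} for rational polytopes. We recall how the general case is read off from the theory of sheaves on fans~\cite{BBFK,BresslerLunts}; see also \cite{Braden}.

On the cone over $P$, every locally free flabby sheaf is a direct sum of shifts of the minimal sheaves $\mathcal L^E$, indexed by the faces $E$. By Karu's hard Lefschetz theorem~\cite{Karu}, the stalk of $\mathcal L^E$ at $F\ge E$ has graded rank $g(F/E)$. Restrict $\mathcal L^{\varnothing}$ to the faces containing $v$ and extend by zero. The resulting sheaf is locally free. It is also flabby: a compatible family of sections on the proper faces of $F$ that contain $v$ extends to all of their subfaces $G$, by restriction from $G\vee v$, and then extends to $F$ because $\mathcal L^{\varnothing}$ is flabby. Comparing stalks with \eqref{eq:relative} shows that $g(E;v)$ is the graded multiplicity of $\mathcal L^E$ in this sheaf.
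\end{remark}

The two expansions are linked by their top coefficients.

\begin{lemma}\label{lem:top}
Let $v$ be a vertex of a face $F$. Then $\deg g(F;v)\le(\dim F)/2$. If $\dim F=2i$, the coefficient of $t^i$ in $g(F;v)$ is $g_i(F)$.
\end{lemma}

\begin{proof}
We use induction on $\dim F$. For $v\le E<F$, the product $g(E;v)\,g(F/E)$ has degree at most
\[
  \frac{\dim E}{2}+\frac{\dim F-\dim E-1}{2}=\frac{\dim F-1}{2}.
\]
By \eqref{eq:relative}, the polynomials $g(F;v)$ and $g(F)$ agree in all degrees greater than $(\dim F-1)/2$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a nonempty face $F$, put
\[
  \rho(F)=\sum_{v\le F}g(F;v)-a(F),
\]
where $v$ runs over the vertices of $F$. We claim that $\rho(F)\ge0$. By Theorem~\ref{thm:BM}, we need only check the coefficient of $t^i$ when $\dim F=2i$. Let $n_F$ be the number of vertices of $F$. By Lemma~\ref{lem:top}, this coefficient is $(n_F-i-1)\,g_i(F)$. It is nonnegative because $n_F\ge2i+1$ and $g_i(F)\ge0$.

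Now take $F=P$ in \eqref{eq:relative}, sum over the $n$ vertices of $P$, and subtract \eqref{eq:kalai}. The result is
\begin{equation}\label{eq:slack}
  (n-d-1)\,g(P)-(1-t)\frac{d}{dt}g(P)
  =\sum_{\varnothing<F\le P}\rho(F)\,g(P/F).
\end{equation}
The right-hand side has nonnegative coefficients. Since $n-d-1=g_1(P)$, the coefficient of $t^k$ on the left-hand side is
\[
  \bigl(g_1(P)+k\bigr)g_k(P)-(k+1)\,g_{k+1}(P).\qedhere
\]
\end{proof}

\subsection{The convex hull of toric \texorpdfstring{$g$}{g}-vectors}

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
Put $\delta=\lfloor d/2\rfloor$ and $b_k=\binom{m+k-1}{k}$, so that $(k+1)b_{k+1}=(m+k)b_k$. Let $P$ be a $d$-polytope with $d+1+m$ vertices, and put $\lambda_k=g_k(P)/b_k$. Theorem~\ref{thm:main} gives
\[
  1=\lambda_0=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_\delta\ge\lambda_{\delta+1}=0.
\]
Hence
\[
  g(P)=\sum_{j=1}^{\delta}(\lambda_j-\lambda_{j+1})\,B_j(t)
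\]
is a convex combination of $B_1,\dots,B_\delta$. These polynomials have distinct degrees, so they are the vertices of a simplex, and this simplex contains the set (a).

The sets (b) and (c) coincide by the $g$-theorem and are contained in (a). Finally, (c) contains every $B_j$, since $B_j$ is the Hilbert series of $\C[x_1,\dots,x_m]/(x_1,\dots,x_m)^{j+1}$.
\end{proof}

In particular, for each $k<\delta$ there is a $d$-polytope with $d+1+m$ vertices for which both sides of \eqref{eq:main} are equal and positive.

\begin{proof}[Proof of Corollary~\ref{cor:few}]
Here $g_1\le2$, so Theorem~\ref{thm:main} gives $g_{k+1}\le g_k+g_k/(k+1)$. By induction, $g_k\le k+1$ for all $k$. If $g_k\le k$, then $g_{k+1}<g_k+1$, and so $g_{k+1}\le g_k$. It follows that the set of monomials
\[
  \{\,x^{k-i}y^i \mid k\ge0,\ 0\le i<g_k\,\}
\]
is closed under taking divisors. It is therefore a basis of a graded quotient of $\C[x,y]$ with Hilbert function $(g_k)$.
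\end{proof}

\section{Matroids}\label{sec:matroids}

Let $M$ be a loopless matroid of rank $r$ on a set $E$. We write $W_j$ for the number of flats of rank $j$, and $\crk F=r-\rk F$ for the corank of a flat $F$. We use the following standard facts~\cite{EPW,PXY}. The polynomial $P_M(t)$ depends only on the lattice of flats and is multiplicative under direct sums. It has constant term $1$, linear coefficient $W_{r-1}-W_1$, and degree less than $r/2$ if $r>0$. Finally, the polynomial
\[
  Z_M(t)=\sum_{F}t^{\rk F}P_{M/F}(t),
\]
summed over all flats, satisfies $Z_M(t)=t^rZ_M(t^{-1})$.

In proving Theorem~\ref{thm:matroid}, we may thus assume that $M$ is simple and that $r\ge5$. Write $c(F)=c_1(M/F)$ and $c=c(\varnothing)$. Equating the coefficients of $t^2$ and $t^{r-2}$ in $Z_M(t)$ gives
\begin{equation}\label{eq:c2}
  c_2(M)+\sum_{e\in E}c(e)+W_2
  =W_{r-2}+\sum_{\crk F=3}c(F).
\end{equation}
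Flats of corank at least $4$ do not appear on the right, by the degree bound. We will relate both sides of \eqref{eq:c2} to the dimension of one space of quadratic functions.

\subsection{An arrangement of affine spaces}

Let $\mathcal H$ be the set of hyperplanes of $M$, and let $(x_H)$ be the coordinates on $\C^{\mathcal H}$. For $e\in E$, put
\[
  y_e=1-\sum_{H\not\ni e}x_H.
\]
For every flat $F$, define
\[
  \Lambda_F=\bigl\{\,x\in\C^{\mathcal H}\ \big|\
  x_H=0\text{ for all }H\not\supseteq F,\text{ and }y_e=0\text{ for all }e\notin F\,\bigr\}.
\]
On $\Lambda_F$, the function $y_e$ equals $1$ if $e\in F$ and $0$ otherwise. In particular, the sets $\Lambda_F$ are pairwise disjoint.

\begin{lemma}\label{lem:dimension}
The set $\Lambda_F$ is a nonempty affine space of dimension $c(F)$.
\end{lemma}

\begin{proof}
Passing to the simplification of $M/F$, it suffices to treat $F=\varnothing$ for a simple matroid of arbitrary rank. There are then $W_{r-1}$ variables and $W_1$ equations, so we must show that the linear forms $\sum_{H\not\ni e}x_H$ are independent.

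A linear relation among them is a function $w\colon E\to\C$ with $w(E\setminus H)=0$ for every hyperplane $H$, where $w(S)=\sum_{e\in S}w(e)$. We show by induction on the corank that $w(E\setminus G)=0$ for every flat $G$. If $\crk G\ge2$, let $G_1,\dots,G_u$ be the flats covering $G$. Then $u\ge2$, and the sets $G_i\setminus G$ partition $E\setminus G$. Hence
\[
  0=\sum_{i=1}^u w(E\setminus G_i)=(u-1)\,w(E\setminus G).
\]
It follows that $w(e)=w(E)-w(E\setminus e)=0$ for every $e$.
\end{proof}

Let $\Lambda=\bigcup_F\Lambda_F$, and let $R$ be the vector space of functions on $\Lambda$ given by polynomials of degree at most $2$.

\begin{proposition}\label{prop:upper}
One has
\[
  \dim R\le\binom{c+2}{2}+\sum_{e\in E}\bigl(c(e)+1\bigr)+W_2.
\]
\end{proposition}

\begin{proof}
Let $S_j$ be the space of polynomials of degree at most $j$ on $\C^{\mathcal H}$. The affine space $\Lambda_\varnothing$ has dimension $c$ and is cut out by the affine functions $y_e$. Therefore
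\[
  S_2=U+\sum_{e\in E}y_eS_1
\]
for a subspace $U$ of dimension $\binom{c+2}{2}$. In the same way, the equations of $\Lambda_{\{e\}}$ show that $S_1$ is spanned by a subspace $U_e$ of dimension $c(e)+1$, the $x_H$ with $H\not\ni e$, and the $y_f$ with $f\ne e$.

If $e\notin H$, then $y_ex_H$ vanishes on every $\Lambda_F$: the first factor vanishes when $e\notin F$, and the second when $e\in F$. If $f\ne e$, then $y_ey_f$ equals $1$ on $\Lambda_F$ when $F$ contains both $e$ and $f$, and $0$ otherwise. As a function on $\Lambda$, it thus depends only on the rank-two flat spanned by $e$ and $f$. Consequently, $R$ is spanned by $U$, the spaces $y_eU_e$, and $W_2$ further functions.
\end{proof}

\subsection{Pairs of hyperplanes}

To bound $\dim R$ from below, we sort monomials by their support. For $S\subseteq\mathcal H$, put $x_S=\prod_{H\in S}x_H$. For a flat $F$, let $J_F$ be the span of the restrictions to $\Lambda_F$ of the monomials $x_S$ with $\card S\le2$ and $\bigcap S=F$. The empty intersection is $E$.

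The next lemma rests on the argument behind Fisher's inequality.

\begin{lemma}\label{lem:local}
If $\crk F\le2$, then $\dim J_F=1$. If $\crk F=3$, then $\dim J_F\ge c(F)$.
\end{lemma}

\begin{proof}
If $\crk F\le2$, then $c(F)=0$ and $\Lambda_F$ is a point. For $F=E$ we use the monomial $1$. For a hyperplane $F$ we have $x_F=1$ on $\Lambda_F$. If $F$ has corank $2$ and lies in $u$ hyperplanes, then each of their coordinates equals $1/(u-1)$ on $\Lambda_F$, and any two of them intersect in $F$.

Suppose that $\crk F=3$. We regard the simplification of $M/F$ as a configuration of points and lines, the lines being the hyperplanes of $M$ that contain $F$. The affine space $\Lambda_F$ is a translate of the $c(F)$-dimensional vector space $K$ of all functions $\lambda$ on lines such that
\begin{equation}\label{eq:K}
  \sum_{H\ni p}\lambda_H=\sum_H\lambda_H
  \qquad\text{for every point $p$}.
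\end{equation}
The space $J_F$ is spanned by the products $x_Hx_{H'}$ over pairs of disjoint lines. Taking quadratic parts maps $J_F$ onto the span of the same products restricted to $K$.

Assume that $\dim J_F<c(F)$. Fewer than $\dim K$ quadratic forms on the complex vector space $K$ have a common nonzero root. So there is a nonzero $\lambda\in K$ whose support $T$ consists of pairwise intersecting lines. Put $\sigma=\sum_H\lambda_H$. Fix $H\in T$, and let $\card H\ge2$ be its number of points. Every other line of $T$ contains exactly one of these points, so summing \eqref{eq:K} over them gives
\[
  \card H\,\lambda_H+(\sigma-\lambda_H)=\card H\,\sigma.
\]
Thus $\lambda_H=\sigma$ for all $H\in T$. In particular $\sigma\ne0$, and $\sigma=\card T\,\sigma$ forces $T$ to be a single line. Equation \eqref{eq:K} then fails at any point off that line, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lower}
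One has
\[
  \dim R\ge1+W_{r-1}+W_{r-2}+\sum_{\crk F=3}c(F).
\]
\end{proposition}

\begin{proof}
For each flat $F$, choose monomials $x_S$ with $\card S\le2$ and $\bigcap S=F$ whose restrictions form a basis of $J_F$. By Lemma~\ref{lem:local}, it suffices to show that all the chosen monomials are independent in $R$.

Suppose that there is a nontrivial relation, and let $F$ be maximal among the flats whose monomials occur in it. A monomial $x_S$ vanishes on $\Lambda_F$ unless $F\subseteq\bigcap S$. Restricting the relation to $\Lambda_F$ therefore leaves a nontrivial relation among the basis elements of $J_F$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Combining Propositions~\ref{prop:upper} and~\ref{prop:lower} with \eqref{eq:c2}, we obtain
\[
  1+W_{r-1}+c_2(M)+\sum_{e\in E}c(e)+W_2
  \le\binom{c+2}{2}+\sum_{e\in E}c(e)+W_1+W_2.
\]
Since $W_{r-1}-W_1=c$, this gives
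\[
  c_2(M)\le\binom{c+2}{2}-c-1=\binom{c+1}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logconcave}]
The case $j=1$ follows from Theorem~\ref{thm:matroid}, because $\binom{c+1}{2}\le c^2$ for every integer $c$.

Let $j\ge2$. By \cite[Corollary~1.2]{ChengLiu}, the polynomials $1+50t+7t^2+t^3$ and $1+Nt$, for every integer $N\ge0$, are Kazhdan--Lusztig polynomials of binary matroids. By taking direct sums, so is
\[
  (1+50t+7t^2+t^3)(1+Nt)^{j-2}.
\]
After division by $N^{j-2}$, its coefficients in degrees $j-1$, $j$, and $j+1$ tend to $50$, $7$, and $1$ as $N\to\infty$. Since $7^2<50$, the inequality fails for large $N$.
\end{proof}

\begin{remark}\label{rem:failure}
The hyperplanes of a matroid play the role of the vertices of a polytope. The analogue of \eqref{eq:relative} for a hyperplane $H$ defines polynomials $w_F$, for the flats $F\subseteq H$, by
\[
  P_{M/F}(t)=\sum_{F\subseteq G\subseteq H}w_G(t)\,P_{(M|G)/F}(t).
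\]
Take $M=U_{4,5}$. Here $M|H$ is Boolean of rank $3$, and $P_M(t)=1+5t$, while $P_{M/e}(t)=1+2t$ for every element $e$. We find $w_H=1$, $w_F=0$ in rank two, $w_F=2t$ in rank one, and $w_\varnothing=5t-6t=-t$. So Theorem~\ref{thm:BM} has no direct matroid analogue.
\end{remark}

\begin{remark}
We expect that every loopless matroid satisfies the squarefree form of \eqref{eq:main}, namely
\[
  (k+1)\,c_{k+1}\le(c_1-k)\,c_k .
\]
Equality holds for $(1+t)^m$. The inequality is true for the matroids in \cite[Theorem~1.1]{ChengLiu}, where $c_k$ counts the $k$-dimensional subspaces whose projective points lie in a set $D$. Indeed, there are at most $(c_1-k)c_k$ pairs consisting of such a subspace and a point of $D$ outside it, and each subspace counted by $c_{k+1}$ is spanned by at least $k+1$ of these pairs.
\end{remark}

\end{document}
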